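\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}
\newtheorem{Convention}{Convention}
\numberwithin{equation}{section}

\begin{document}
\title{Block structure of the eikonal algebra on a graph: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belishev and Wada stated that the eikonal algebra of a metric graph is a finite direct sum of algebras of matrix functions on segments. Their construction rests on a finiteness assertion given without proof. We give a short proof of the decomposition, including independence of the summands, in every case where that assertion holds. This covers all graphs with commensurable edges and all times. For arbitrary graphs the statement is false: we exhibit an eikonal algebra containing nilpotents of every order.
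\end{abstract}

\noindent{\bf MSC:} 46L05, 34B45, 35R30
\smallskip

\noindent{\bf Key words:} metric graph, reachable sets, eikonal algebra, irrational rotation

\setcounter{section}{-1}

\section{Introduction}

\subsubsection*{About the paper}
The main result of Belishev and Wada \cite{BW} splits the eikonal algebra of a compact metric graph into finitely many blocks. The blocks come from a partition of the graph, which is said to be finite. This finiteness is among the facts whose proofs are omitted \cite[2.4.2, 3.2.2]{BW}. It can fail, and the result can fail with it. So the theorem cannot be proved in the generality in which it is printed.

We prove it whenever the partition of \cite{BW} is finite, using no result of that paper, and then give a counterexample to the unrestricted statement.

\subsubsection*{Content}
Let $\Omega$ be a finite compact connected metric graph with boundary $\Gamma$. Fix $\Sigma\subseteq\Gamma$ and $0<T<\infty$. Let ${\cal U}^s_\gamma\subset{\cal H}:=L_2(\Omega)$ be the set of waves produced at time $s$ by controls acting at $\gamma$, and let $P^s_\gamma$ project onto its closure. The {\it eikonals}
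$$E_\gamma=\int_0^T s\,dP^s_\gamma,\qquad\gamma\in\Sigma,$$
generate a norm-closed algebra ${\mathfrak E}^T_\Sigma$, the {\it eikonal algebra}. No unit is adjoined.

The finiteness condition (F) is stated in 2.2. It holds whenever the partition of \cite{BW} is finite, and it holds for all $\Sigma$ and $T$ if the edge lengths are commensurable.

\begin{Theorem}\label{T1}
Assume {\rm (F)}. There is a decomposition ${\cal H}={\cal H}_0\oplus{\cal H}_1\oplus\dots\oplus{\cal H}_J$ reducing all the eikonals, with the following properties.

{\rm (i)} The eikonals vanish on ${\cal H}_0$. For $j\geqslant1$, a unitary map of ${\cal H}_j$ onto $L_2([0,\delta_j];{\mathbb R}^{M_j})$ turns each $E_\gamma$ into multiplication by
$$B_{\gamma,j}^*D_{\gamma,j}(r)B_{\gamma,j}.$$
Here $B_{\gamma,j}$ is constant, $B_{\gamma,j}^*B_{\gamma,j}$ is a projection, and $D_{\gamma,j}(r)$ is diagonal with entries ${\rm const}\pm r$ taking values in $[0,T]$.

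{\rm (ii)} If ${\mathfrak b}_j$ is the closed algebra generated by the parts $E_\gamma|_{{\cal H}_j}$, then
\begin{equation}\label{main}
{\mathfrak E}^T_\Sigma={\mathfrak b}_1\oplus\dots\oplus{\mathfrak b}_J .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
There is a graph with two boundary vertices such that, for every $T\geqslant3$, the algebra ${\mathfrak E}^T_\Gamma$ is not isomorphic to a subalgebra of any finite sum $\bigoplus_jC([0,\delta_j];{\mathbb M}^{M_j})$, where ${\mathbb M}^M$ denotes the $M\times M$ matrices.
\end{Theorem}

\subsubsection*{Comments}
$\bullet$ The hydra, the amplitude vectors and their orthogonalization come from \cite{BW}. The shortening is due to measuring both space and time by the distance $r$ to a finite set. One formula then gives $P^s_\gamma$ for all $s$, and integrating it gives the eikonal. There is no need to follow crossing points, to vary the partition with time, or to pass to a limit in integral sums.
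\medskip

\noindent$\bullet$ For the blocks used in \cite{BW}, one gets only the inclusion $\subset$ in (\ref{main}); see the end of 3.5. Belishev and Kaplun studied the relations between these blocks \cite{BK1} and removed them in \cite{BK2}, which is the closest work to part (ii). The plan of splitting blocks by non-orthogonality and then joining them end to end is theirs. We carry it out with one lemma on intertwining matrices. Their canonical form also describes each summand and is shown to be invariant; we do not reprove that. In the account given in \cite{BK3} the eikonal is shifted to $\int(s+1)\,dP^s_\gamma$. We keep the original one and treat the value $0$ in 3.2, by a computation familiar from CMV matrices \cite{CMV}.
\medskip

\noindent$\bullet$ The finiteness assertion is repeated in \cite{BK2,BK3}, so their statements for arbitrary graphs also need a restriction. To our knowledge Theorem \ref{T2} is new. Its mechanism is that of the irrational rotation algebras \cite{R}.

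\section{Graph}

The graph $\Omega$ has finitely many edges. The vertices of degree $1$ form $\Gamma$. The other vertices form the set $V$, and $m(v)$ is the degree of $v$. An {\it arc} $b$ is an edge with a direction, $\bar b$ is the opposite arc, and $\ell_b$ is its length. By $x_b(s)$, $0\leqslant s\leqslant\ell_b$, we denote the point at arclength $s$ from the origin of $b$.

The space ${\cal H}$ is real. The Kirchhoff class ${\cal K}$ consists of the continuous functions which are $H^2$ on the edges and whose outward derivatives sum to zero at each $v\in V$. The operator $\Delta$ takes the second derivative along the edges.

\section{Waves on graph}

\subsection{Dynamical system}
The wave $u=u^f$ solves
$$u_{tt}=\Delta u,\qquad u(\cdot,t)\in{\cal K},\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad u|_\Gamma=f .$$
For smooth $f$ vanishing near $t=0$, the solution is unique by conservation of energy. It is given by d'Alembert's formula
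$$u(x_b(s),t)=w_b(t-s)+w_{\bar b}(t-\ell_b+s),$$
where $w_b(t)=0$ for $t\leqslant0$ and, $v$ being the origin of $b$,
\begin{equation}\label{rec}
w_b(t)=-w_{\bar b}(t-\ell_b)+
\begin{cases}
\frac2{m(v)}\sum_{a}w_{\bar a}(t-\ell_a),&v\in V,\\
f(v,t),&v\in\Gamma.
\end{cases}
\end{equation}
The sum runs over the arcs $a$ leaving $v$. Substitution shows that (\ref{rec}) gives the vertex conditions. The same formulas define $u^f$ for $f\in L_2$.

Let $f$ act at $\gamma$ only. Each use of (\ref{rec}) delays the argument by at least the shortest edge length. So, for $t\leqslant T$, the function $w_b(t)$ is a finite sum of terms $c\,f(\gamma,t-\sigma)$ with $c\ne0$ and distinct $\sigma\in[0,T)$. To each term we attach the {\it ray}
$$\{(x_b(s),\sigma+s)\mid 0\leqslant s\leqslant\min(\ell_b,T-\sigma)\}\subset\Omega\times[0,T]$$
of amplitude $c$. Put $W_\gamma\varphi:=u^f(\cdot,T)$, where $f(\gamma,t)=\varphi(T-t)$. Then $W_\gamma\varphi$ is a sum over rays:
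\begin{equation}\label{rays}
\text{a ray of amplitude $c$ through $(x,t)$ contributes $c\,\varphi(t)$ at $x$.}
\end{equation}
Delaying the control by $T-s$ shows that
\begin{equation}\label{reach}
{\cal U}^s_\gamma=W_\gamma L_2(0,s),\qquad 0\leqslant s\leqslant T.
\end{equation}

\subsection{Finiteness condition}
The {\it hydra} $H$ is the union of the rays of all $\gamma\in\Sigma$. Our condition is the following.
\begin{itemize}
\item[(F)] There are finite sets $\Theta\subset\Omega$ and $S\subset[0,T]$, with $V\cup\Gamma\subset\Theta$ and $0,T\in S$, such that for $(x,t)\in H$ one has $x\in\Theta$ if and only if $t\in S$.
\end{itemize}

In \cite{BW}, a {\it lattice} is a class of the equivalence on $H$ generated by having the same $x$ or the same $t$. The partition there is finite only if the lattices through the ends of the rays are finite. In that case, project their union to $\Omega$ and to $[0,T]$, and add the vertices and the times $0,T$. The resulting sets satisfy (F).

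If all edge lengths lie in $\ell{\mathbb Z}$, then so do all delays $\sigma$. Put $Z=\ell{\mathbb Z}+\{0,T,-T\}$. Then (F) holds with $\Theta=\{x_b(s)\mid s\in Z\cap[0,\ell_b],\ b\text{ an arc}\}$ and $S=Z\cap[0,T]$.

We assume (F) up to the end of 3.4.

\subsection{Cells and amplitude vectors}
Cut each component of $\Omega\setminus\Theta$ and of $[0,T]\setminus S$ at its midpoint, and call the halves {\it cells}. Parametrize each cell by the arclength $r$ from its end in $\Theta$ or $S$. This gives space cells $x_1(r),\dots,x_M(r)$ and time cells $t_1(r),\dots,t_N(r)$. We number the time cells from left to right. Thus $t_1(r)=r$, and each $t\in S\cap(0,T)$ is the origin of two cells $t_n(r)=t-r$ and $t_{n+1}(r)=t+r$, with $n$ even.

\begin{Convention}
For $y\in{\cal H}$ we put $\vec y(r)=(y(x_m(r)))_{m=1}^M$, with zero entries for the cells of length at most $r$. Sums and spans over $i$ involve only the time cells longer than $r$.
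\end{Convention}

By (F), both ends of a ray lie in $\Theta\times S$. The points of $\Theta\times S$ cut the ray into graphs of isometries, each from a component of $\Omega\setminus\Theta$ onto a component of $[0,T]\setminus S$. An isometry of intervals preserves the distance to the nearest end. So, up to finitely many points, a ray consists of segments $\{(x_m(r),t_i(r))\}$ joining cells of equal length. By (\ref{rays}),
\begin{equation}\label{W}
\overrightarrow{W_\gamma\varphi}(r)=\sum_i\varphi(t_i(r))\,\alpha_{\gamma i}
\end{equation}
with {\it constant} vectors $\alpha_{\gamma i}\in{\mathbb R}^M$. The vector $\alpha_{\gamma i}$ is supported on the space cells which have the same length as the $i$-th time cell.

For each $\gamma$, apply the Gram--Schmidt process to $\alpha_{\gamma1},\dots,\alpha_{\gamma N}$. Denote the result by $\beta_{\gamma1},\dots,\beta_{\gamma N}$, putting $\beta_{\gamma i}=0$ when $\alpha_{\gamma i}$ depends linearly on its predecessors. Vectors belonging to different cell lengths have disjoint supports, so the process runs separately for each length.

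\subsection{Reachable sets}
The time cells are disjoint, so the coefficients $\varphi(t_i(\cdot))$ in (\ref{W}) are independent $L_2$-functions. By (\ref{reach}), $y\in{\cal U}^s_\gamma$ if and only if
$$\vec y(r)\in{\rm span}\{\alpha_{\gamma i}\mid t_i(r)<s\}\quad\text{for almost all }r.$$
(Only finitely many index sets occur, so the coefficients can be recovered from $\vec y(r)$ by finitely many linear maps.) Among the cells of a given length, the condition $t_i(r)<s$ selects an initial segment. Hence the span does not change when $\alpha$ is replaced by $\beta$, and
\begin{equation}\label{P}
\overrightarrow{P^s_\gamma y}(r)=\sum_{i:\ t_i(r)<s}\beta_{\gamma i}\beta_{\gamma i}^*\,\vec y(r).
\end{equation}

\section{Eikonal algebra}

\subsection{Single eikonal}
Substituting (\ref{P}) into $E_\gamma=\int_0^T(P^T_\gamma-P^s_\gamma)\,ds$, we get
\begin{equation}\label{E}
\overrightarrow{E_\gamma y}(r)=\sum_i t_i(r)\,\beta_{\gamma i}\beta_{\gamma i}^*\,\vec y(r).
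\end{equation}

\subsection{Blocks}
A {\it term} is a pair $k=(\gamma,i)$ with $\beta_{\gamma i}\ne0$. It has the label $\gamma_k=\gamma$, the unit vector $\beta_k$ and the function $\tau_k=t_i$. Join two terms if their vectors are not orthogonal, and call the connected components {\it blocks}.

The terms of the $j$-th block have a common cell length $\delta_j$. Their vectors span a space ${\mathbb A}_j$, and these spaces are mutually orthogonal. Put
$${\cal H}_j=\{y\mid\vec y(r)\in{\mathbb A}_j\text{ a.e.}\}\cong L_2([0,\delta_j];{\mathbb A}_j),$$
and let ${\cal H}_0$ be the orthogonal complement of their sum. By (\ref{E}), $E_\gamma$ vanishes on ${\cal H}_0$ and acts on ${\cal H}_j$ as multiplication by
\begin{equation}\label{block}
e_{\gamma j}(r)=\sum_{k\text{ in block }j,\ \gamma_k=\gamma}\tau_k(r)\,\beta_k\beta_k^*=B_{\gamma,j}^*D_{\gamma,j}(r)B_{\gamma,j}.
\end{equation}
Here $B_{\gamma,j}$ has the orthonormal rows $\beta_k^*$, and $D_{\gamma,j}={\rm diag}\,\tau_k$; an empty sum is zero. This is the form required in Theorem \ref{T1}(i), and it gives ${\mathfrak E}^T_\Sigma\subset\bigoplus_j{\mathfrak b}_j$.

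To obtain equality we shall join some of the blocks. We use three properties.
\begin{itemize}
\item[(a)] For a fixed label, the vectors within each block are orthonormal, and the ranges of the functions $\tau_k$, taken over all blocks, have disjoint interiors.
\item[(b)] Each block is connected, and its vectors span ${\mathbb A}_j$.
\item[(c)] Let $k,l$ be terms of one block with $\langle\beta_k,\beta_l\rangle\ne0$ and $\tau_l(p)=0<\tau_k(p)$ at some point $p$. Then no term of another block has the label $\gamma_k$ and takes the value $\tau_k(p)$.
\end{itemize}
The first two hold by construction. The third comes from the vertex conditions, as follows.
\smallskip

\noindent{\bf A reflection.} Let ${\cal C}\subset{\mathbb R}^M$ consist of the vectors whose entries agree on cells with a common origin and vanish on cells with origin in $\Gamma$. Let $R$ be the orthogonal reflection equal to $1$ on ${\cal C}$ and to $-1$ on ${\cal C}^\perp$. Only the initial ray meets the first time cell. So $\alpha_{\gamma1}=\beta_{\gamma1}$ is the coordinate vector of the cell at $\gamma$, and $R\alpha_{\gamma1}=-\alpha_{\gamma1}$.

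Let $n<N$ be even, and take a smooth $\varphi$ supported near $t=t_n(0)$. The wave $y=W_\gamma\varphi$ lies in ${\cal K}$ and vanishes on $\Gamma$. Hence $\vec y(0)\in{\cal C}$ and $\vec y\,'(0)\perp{\cal C}$. For small $r$,
$$\vec y(r)=\varphi(t-r)\,\alpha_{\gamma n}+\varphi(t+r)\,\alpha_{\gamma,n+1}.$$
So the sum of the two vectors lies in ${\cal C}$ and their difference in ${\cal C}^\perp$. That is,
\begin{equation}\label{R}
\alpha_{\gamma,n+1}=R\,\alpha_{\gamma n}.
\end{equation}
In particular, the span of $\alpha_{\gamma1},\dots,\alpha_{\gamma,n-1}$ is $R$-invariant.
\smallskip

\noindent{\bf Verification of (c).} The equality $\tau_l(p)=0$ forces $p=0$ and $l=(\gamma',1)$, so $R\beta_l=-\beta_l$. Put $\gamma=\gamma_k$ and $t=\tau_k(0)\in S$. If a second term with label $\gamma$ takes the value $t$, then the two terms are $(\gamma,n)$ and $(\gamma,n+1)$ with $n$ even. By (\ref{R}) and the invariance just noted,
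$$R\beta_{\gamma n}=c\,\beta_{\gamma n}+d\,\beta_{\gamma,n+1},\qquad c^2+d^2=1,\quad d\ne0.$$
Taking the product with $\beta_l$ gives
$$-(1+c)\langle\beta_{\gamma n},\beta_l\rangle=d\,\langle\beta_{\gamma,n+1},\beta_l\rangle .$$
Both $1+c$ and $d$ are nonzero, and so is one of the two products. Hence both products are nonzero, and both terms lie in the block of $l$.

\subsection{Joining the blocks}
A {\it link} between different blocks $j,j'$ consists of points $p\in[0,\delta_j]$, $q\in[0,\delta_{j'}]$ and a linear map $O:{\mathbb A}_j\to{\mathbb A}_{j'}$ such that
$$O\,e_{\gamma j}(p)=e_{\gamma j'}(q)\,O\quad\text{for all }\gamma\in\Sigma,$$
and not all these products vanish.

\begin{Lemma}
For any link, $p$ and $q$ are endpoints and $O$ is a multiple of an orthogonal map. There is a label-preserving bijection $k\mapsto k'$ between the terms of the two blocks such that $O\beta_k$ is proportional to $\beta_{k'}$, and the ranges of $\tau_k$ and $\tau_{k'}$ lie on opposite sides of $\tau_k(p)=\tau_{k'}(q)$.
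\end{Lemma}

\begin{proof}
Call a term $k$ of block $j$ {\it active} if $t:=\tau_k(p)>0$ and $O\beta_k\ne0$. Active terms exist by the definition of a link. For such a term, with $\gamma=\gamma_k$, the vector $O\beta_k$ is an eigenvector of $e_{\gamma j'}(q)$ with eigenvalue $t$. So block $j'$ has a term $k'$ with label $\gamma$ and $\tau_{k'}(q)=t$.

By (a), the two ranges lie on opposite sides of $t$, the points $p,q$ are endpoints, and no third term with label $\gamma$ takes the value $t$. Thus $t$ is a simple eigenvalue of both $e_{\gamma j}(p)$ and $e_{\gamma j'}(q)$. Since $O^*$ intertwines these matrices in the opposite direction,
$$O\beta_k=c_k\beta_{k'},\qquad O^*\beta_{k'}=c_k\beta_k,\qquad c_k\ne0.$$

Let $l$ be a term of block $j$ with $\langle\beta_k,\beta_l\rangle\ne0$. Then $\tau_l(p)>0$ by (c), and
$$\langle O\beta_k,O\beta_l\rangle=c_k^2\langle\beta_k,\beta_l\rangle\ne0.$$
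So $l$ is active, and exchanging $k$ and $l$ gives $c_l^2=c_k^2$. By (b), all terms of the block are active and $O^*O$ is a positive scalar. The same argument applies to the link $O^*$. It shows that $O$ is onto and gives the inverse of $k\mapsto k'$.
\end{proof}

Suppose two blocks are linked, and scale $O$ to be orthogonal. Reversing parameters if necessary, assume that $p=\delta_j$ and $q=0$. Identify ${\mathbb A}_{j'}$ with ${\mathbb A}_j$ by $O$ and place the two segments end to end. Then
$${\cal H}_j\oplus{\cal H}_{j'}\cong L_2([0,\delta_j+\delta_{j'}];{\mathbb A}_j).$$
By the Lemma, the projections $\beta_k\beta_k^*$ and $\beta_{k'}\beta_{k'}^*$ become equal, and $\tau_k,\tau_{k'}$ merge into one function of slope $\pm1$. So the two blocks become a single block of the form (\ref{block}).

Properties (a) and (b) clearly persist. So does (c), because a function $\tau_l$ can vanish only at an end of the new block, which is an end of an old one. Each joining lowers the number of blocks. After finitely many steps we reach a system of blocks {\it without links}, and we use its notation from now on.

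\subsection{Structure of ${\mathfrak E}^T_\Sigma$}
We use three standard facts on complex C*-algebras \cite[\S\S1.8, 2.7, 2.10, 10.4]{Dix}.
\begin{itemize}
\item A sum of two closed ideals is closed.
\item A proper closed ideal is annihilated by a nonzero irreducible representation.
\item An irreducible representation of a C*-subalgebra is contained in the restriction of an irreducible representation of the whole algebra. For the algebra of all continuous complex $M\times M$ matrix functions on a finite union of segments, the latter are the evaluations at points.
\end{itemize}

Let ${\mathfrak A}$ be the complex C*-algebra generated by the eikonals. By (\ref{block}), its elements are continuous matrix functions on the disjoint union of the segments $[0,\delta_j]$. Fix $j$. Let $I$ be the ideal of elements vanishing on the $j$-th segment, and $I'$ the ideal of elements vanishing on all the others.

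Suppose that $I+I'\ne{\mathfrak A}$, and take a nonzero irreducible representation $\pi$ annihilating $I+I'$. It factors through the restriction of ${\mathfrak A}$ to the $j$-th segment. So an isometry $U_p$ embeds it into the evaluation at a point $p$ of that segment. Likewise, an isometry $U_q$ embeds it into the evaluation at a point $q$ of another segment $j'$. For $O=U_qU_p^*$ we have
$$O\,e_{\gamma j}(p)=U_q\,\pi(E_\gamma)\,U_p^*=e_{\gamma j'}(q)\,O ,$$
and this is nonzero for some $\gamma$. The matrices $e_{\gamma j},e_{\gamma j'}$ are real, so the real or the imaginary part of $O$ is a link. This is a contradiction.

Hence $I+I'={\mathfrak A}$. The component of $E_\gamma$ in $I'$ is its part in ${\cal H}_j$, extended by zero. This part is a real operator and a limit of complex polynomials in the eikonals without constant term. Taking real parts of the coefficients shows that it belongs to ${\mathfrak E}^T_\Sigma$. Thus ${\mathfrak b}_j\subset{\mathfrak E}^T_\Sigma$ for every $j$, which gives (\ref{main}). Theorem \ref{T1} is proved.

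\subsection{A graph without block structure}
Take an irrational $\theta\in(0,1)$. The graph has boundary vertices $\gamma,\gamma'$ and interior vertices $v,v_1,v_2,v',v_1',v_2'$, all of degree $3$. The edges
$$\gamma v,\quad vv_1,\quad vv_2,\qquad \gamma'v',\quad v'v_1',\quad v'v_2'$$
have length $1$. The four {\it middle} edges $v_iv_j'$ have, in any order, the lengths
$$\ell_1=\ell_2=1,\qquad\ell_3=1+\theta,\qquad\ell_4=2-\theta .$$

\noindent{\bf Eikonals.} The points at distance $d<3$ from $\gamma$ form a binary tree with three levels of unit length. Call a function on this tree {\it radial} if it depends on $d$ only. For the final time $3$, formulas (\ref{rec}) and (\ref{rays}) show that $W_\gamma\varphi$ is supported in the tree and is the radial function
$$\begin{cases}
\varphi(d)-\frac13\varphi(2-d)+\frac13\varphi(2+d),&0<d<1,\\
\frac23\varphi(d)-\frac29\varphi(4-d),&1<d<2,\\
\frac49\varphi(d),&2<d<3.
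\end{cases}$$
In each line, the additional arguments lie in later unit intervals than $d$. Solving from the last line upwards, we find that for $s\leqslant3$ the set ${\cal U}^s_\gamma$ consists of all radial functions supported in $\{d\leqslant s\}$. The same holds for $\gamma'$.

Define an isometry $Y:L_2(0,1)\to{\cal H}$ as follows. On each middle edge, $Yg$ equals $g(s)/2$ at arclength $s<1$ from its end $v_i$. Elsewhere $Yg=0$. Define $Y'$ in the same way from the ends $v'_j$.

Let $g\in C_c(0,1)$, regarded also as a multiplication operator, and put $\tilde g(t)=g(t-2)$. For every $T\geqslant3$,
$$\tilde g(E_\gamma)=\int_2^3\tilde g(s)\,dP^s_\gamma=YgY^*,\qquad\tilde g(E_{\gamma'})=Y'gY'^*.$$
Since $\tilde g(0)=0$, both operators belong to ${\mathfrak E}^T_\Gamma$. The operator $K=Y^*Y'$ is self-adjoint and acts by
\begin{equation}\label{K}
(Kh)(s)=\frac14\sum_{\nu=1}^4h(\ell_\nu-s),\qquad0<s<1,
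\end{equation}
where $h$ is extended by zero outside $(0,1)$.
\smallskip

\noindent{\bf Nilpotents.} Let $s_n$, $n\geqslant1$, be the fractional part of $n\theta$. These are distinct points of $(0,1)$. Put
$$s_n'=\begin{cases}1-s_n&\text{if }s_{n+1}=s_n+\theta,\\ 1-s_{n+1}&\text{if }s_{n+1}=s_n+\theta-1.\end{cases}$$
In both cases $s_n'\in(0,1)$, and each of the sums $s_n+s_n'$ and $s_n'+s_{n+1}$ is one of the lengths $\ell_\nu$.

Fix $L\geqslant1$. Choose nonnegative $h_1,\dots,h_{L+1}\in C_c(0,1)$ with disjoint supports and $h_n(s_n)>0$. Choose a nonnegative $g\in C_c(0,1)$ which is positive at $s_1',\dots,s_L'$. Put
$$A_n=h_{n+1}KgKh_n,\qquad A=A_1+\dots+A_L .$$
Then
$$X:=YAY^*=\sum_{n=1}^L(Yh_{n+1}Y^*)(Y'gY'^*)(Yh_nY^*)\in{\mathfrak E}^T_\Gamma .$$
Since the supports are disjoint, $A_mA_n=0$ unless $m=n+1$. Hence $A^{L+1}=0$ and $A^L=A_L\cdots A_1$.

All the factors preserve nonnegativity. Suppose that a nonnegative function has a positive lower bound near $s_n$. By (\ref{K}), its image under $Kh_n$ has one near $s_n'$, and its image under $A_n$ has one near $s_{n+1}$. Starting from the function $1$, we get $A^L\ne0$. Therefore
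$$X^L\ne0,\qquad X^{L+1}=0 .$$

In $\bigoplus_jC([0,\delta_j];{\mathbb M}^{M_j})$, every nilpotent $X$ satisfies $X^L=0$ as soon as $L\geqslant\max_jM_j$. Since our $L$ is arbitrary, Theorem \ref{T2} follows.
\smallskip

\noindent{\bf Two remarks.} The operators $YgY^*$ and $Y'gY'^*$ are also functions of the shifted eikonals of \cite{BK3}. So the example applies to that version of the algebra as well.

The same graph shows why blocks have to be joined. For $\Sigma=\{\gamma\}$ and $T=3/2$, the eikonal has spectrum $[0,3/2]$. So ${\mathfrak E}^T_\Sigma\cong C_0(0,3/2]$ has no nonzero idempotents. The partition of \cite{BW} has two families here, with block algebras $C_0(0,1/2]$ and $C[1/2,3/2]$. Their direct sum does have a nonzero idempotent.

\subsection{Open questions}
\begin{itemize}
\item Condition (F) is sufficient for (\ref{main}), and we do not claim that it is necessary. For which $\Omega$, $\Sigma$ and $T$ are the irreducible representations of ${\mathfrak E}^T_\Sigma$ of bounded dimension?
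\item What replaces the blocks when the lattices are infinite? The example suggests looking at algebras built from partial isometries of a segment. One may also ask whether their invariants detect ratios of edge lengths.
\end{itemize}

\end{document}
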